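\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Khr}{\overline{Kh}}
\newcommand{\hfk}{\widehat{\mathit{HFK}}}
\DeclareMathOperator{\kh}{kh}
\DeclareMathOperator{\hf}{hf}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Collapse of the spectral sequence]{On the Collapse of the Spectral Sequence from Khovanov Homology to Knot Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dowlin proved that the rank of the reduced Khovanov homology of a knot is at least the rank of its knot Floer homology. We study when the two ranks agree, and find a threshold between three strands and four. Equality holds for every knot obtained from an alternating diagram by full twists on three strands, and for every knot of braid index at most three. It fails for every knot which is the closure of a positive braid on at least four strands containing a full twist. When any knot is twisted $k$ times along $w\ge2$ coherently oriented strands, the ratio of the two ranks grows like $k^{\lfloor w/2\rfloor-1}$.
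\end{abstract}

\maketitle

\section{Introduction}

Reduced Khovanov homology and knot Floer homology are defined in unrelated ways, yet on small knots they have the same rank. Write
\[ \kh(K)=\dim_{\Q}\Khr(K;\Q), \qquad \hf(K)=\dim_{\Q}\hfk(K;\Q). \]
Rasmussen \cite{Ras} drew attention to this coincidence, and to its failure for the torus knot $T(4,5)$. Dowlin \cite{Dow} constructed a spectral sequence from one theory to the other, which gives
\begin{equation}\label{ineq}
\kh(K)\ge\hf(K).
\end{equation}
The inequality does not say why equality is so common, or what makes it fail. This paper addresses both questions.

Let $\Delta_n^2$ be the positive full twist on $n$ strands, and let $\cl(T)$ be the braid-like closure of a tangle $T$ with $n$ endpoints at the bottom and $n$ at the top.

\begin{thm}\label{three}
Let $T$ be a $(3,3)$-tangle diagram such that $\cl(T)$ is an alternating knot diagram, and let $K_k=\cl(T\Delta_3^{2k})$. Then for every $k\in\Z$,
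\[ \kh(K_k)=\hf(K_k)=\det(K_0)+4\,m(T)\,|k|, \]
where $m(T)$ is the number of complete resolutions of $T$ which are the trivial braid.
\end{thm}

\noindent
The three strands may be oriented in any way.

\begin{cor}\label{threebraid}
Every knot $K$ of braid index at most three satisfies $\kh(K)=\hf(K)$.
\end{cor}

For all of these knots Dowlin's spectral sequence collapses. This has the following consequences:
\begin{itemize}
\item $\Khr(K;\Q)$ is isomorphic to the knot Floer homology of the mirror of $K$, as a relatively $\delta$-graded vector space.
\item The two theories have the same rank over $\F_2$ as over $\Q$. This uses the upper bound in our proof, which holds over $\F_2$, and Nahm's version of \eqref{ineq} over $\F_2$ \cite{Nah}.
\end{itemize}

On four or more strands the behavior is the opposite. Following Krishna and Morton \cite{KM}, call a knot \emph{twist positive} if it has the form $\cl(\Delta_n^2\beta)$ with $\beta$ a positive $n$-braid. Its braid index is then $n$ \cite{FW}. Positive torus knots, and more generally Lorenz knots, are twist positive \cite{BW}.

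\begin{thm}\label{four}
Let $K$ be a twist positive knot of braid index at least four. Then $\kh(K)\ge\hf(K)+2$.
\end{thm}

\begin{cor}
A twist positive knot satisfies $\kh(K)=\hf(K)$ if and only if its braid index is at most three.
\end{cor}

The same threshold appears when an arbitrary knot is twisted many times. Write $f\asymp g$ if $f/g$ lies between two positive constants for all large $k$.

\begin{thm}\label{growth}
Let $K$ be any knot, and let $c$ bound a disc which meets $K$ in $w\ge2$ points, all of the same sign. Let $K_k$ be the result of $k$ full twists along this disc. Then
\[ \kh(K_k)\asymp k^{\lfloor w/2\rfloor}, \qquad \hf(K_k)\asymp k. \]
In particular, $\kh(K_k)/\hf(K_k)$ stays bounded as $k\to\infty$ if and only if $w\le3$.
\end{thm}

The main general source of equality in \eqref{ineq} has been thinness: for quasi-alternating knots both ranks equal the determinant \cite{MO}. Equality is also known in some families where both sides have been computed, such as $T(3,q)$ \cite{Tur}. The knots in Theorem \ref{three} are not thin once $m(T)>0$ and $|k|\ge2$. When $T$ is a braid and $|k|\le1$, they are quasi-alternating by work of Baldwin \cite{Bal}. Sch\"utz \cite{Sch} has computed the Khovanov homology of closed $3$-braids, so the content of Corollary \ref{threebraid} is the comparison with knot Floer homology. Theorem \ref{four} propagates the differential that Dowlin found for $T(4,5)$, using a stability argument of the kind introduced by Sto\v{s}i\'c \cite{Sto}. For torus knots, the exponent in Theorem \ref{growth} is the one suggested by the model of Gorsky, Oblomkov, and Rasmussen \cite{GOR}.

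These results are a partial answer to the two questions above. They do not characterize all knots for which \eqref{ineq} is an equality; for instance, we do not decide this for arborescent knots or for three-bridge knots. They also build on Dowlin's theorem and do not supersede it.

Theorem \ref{three} is proved without computing either homology theory. The totally twisted Khovanov homology of Roberts \cite{Rob} and Jaeger \cite{Jae} bounds $\kh(K_k)$ from above by the stated formula. For $|k|\le1$ this bound equals the determinant, so it is attained by $\hf(K_k)$. A surgery triangle shows that $\hf(K_k)$ is a convex function of $k$, which carries the lower bound to every $k$. Inequality \eqref{ineq} then forces all of these numbers to agree.

Section 2 contains the determinant computation, which needs no homology. Section 3 collects the results we use about the two theories. Sections 4, 5, and 6 prove Theorems \ref{three}, \ref{four}, and \ref{growth}.

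\section{Twisting an alternating diagram}

Let $\sigma_i$ be the positive braid generators, and let $e_i$ be the crossingless tangle with a cup and a cap in positions $i,i+1$. The $0$-resolution of $\sigma_i$ is the identity and its $1$-resolution is $e_i$.

For any $(a,b)$-tangle $S$, rotating $S$ about the vertical axis gives an isotopy
\begin{equation}\label{slide}
\Delta_a^2S\simeq S\Delta_b^2.
\end{equation}
A crossingless $(3,3)$-tangle whose arcs are not the three vertical ones factors through a single strand. By \eqref{slide}, such a tangle absorbs $\Delta_3^{2}$ up to isotopy.

\begin{defn}
A \emph{state} of a tangle diagram $T$ is a choice of resolution at every crossing. We write $m(T)$ for the number of states whose result is the trivial braid, with no closed circles.
\end{defn}

\noindent
If $T$ is a braid then $m(T)=1$.

\begin{lem}\label{det}
Let $T$ and $K_k$ be as in Theorem \ref{three}. Then $\det(K_0)$ is the number of states of $T$ whose closure is a single circle, and
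\[ \det(K_k)=\begin{cases}\det(K_0) & k \text{ even},\\ \det(K_0)+4m(T) & k\text{ odd}.\end{cases} \]
\end{lem}

\begin{proof}
Use the Kauffman bracket with $\sigma_i=A+A^{-1}e_i$, normalized to be $1$ on a circle, and take $A^4=-1$. Then a crossingless diagram with more than one circle has bracket $0$, and the absolute value of the bracket of any diagram is its determinant.

The tangle $\Delta_3^2e_i$ is regularly isotopic to $\sigma_i^2e_i$. Hence $\Delta_3^2$ acts by $A^{-6}$ on the ideal $I$ of the Temperley--Lieb algebra generated by $e_1$ and $e_2$. Put $u_k=A^{6k}\langle\cl(\Delta_3^{2k})\rangle$. We have $u_0=0$. The Jones polynomial of $T(3,3)$ is $t^2+t^4+2t^6$, so $\langle\cl(\Delta_3^2)\rangle=4A^{18}$ and $u_1=4$. Writing $\Delta_3^2=A^6+x$ with $x\in I$, we get
\[ \Delta_3^{2k+2}=A^6\Delta_3^{2k}+A^{-6k}x, \qquad\text{so}\qquad u_{k+1}=-u_k+4. \]
Thus $u_k$ is $0$ for $k$ even and $4$ for $k$ odd. If $\mu$ is the coefficient of the identity in the expansion of $T$, then
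\begin{equation}\label{bracket}
A^{6k}\langle\cl(T\Delta_3^{2k})\rangle=\langle\cl(T)\rangle+\mu\,u_k .
\end{equation}

Since $\cl(T)\subset S^2$ is connected and alternating, its regions are discs, and they can be checkerboard colored so that every $A$-smoothing joins two black corners. Let $V$ be the number of black regions. A state with $a$ $A$-smoothings has a black surface of Euler characteristic $V-a$. If the closure of the state is one circle, this surface is a disc. If the state is the trivial braid, its closure is three concentric circles, and the black surface is a disc together with an annulus.

In both cases $a=V-1$, so all of these states have the same weight $A^j$. Therefore $\langle\cl(T)\rangle$ is $A^j$ times the number of single-circle states, and $\mu=A^jm(T)$. The lemma follows from \eqref{bracket}.
\end{proof}

\section{Background}

\subsection{Khovanov homology}
Coefficients are in $\Q$ unless stated otherwise. For a link diagram $D$ with a basepoint, let $H^j(D)$ be the homology of the reduced Khovanov complex at height $j$ in the cube. This is $\Khr$ in homological degree $j-n_-(D)$, where $n_-(D)$ is the number of negative crossings. If $D_0$ and $D_1$ are the two resolutions of a crossing, projection to the face $D_0$ fits into an exact sequence
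\begin{equation}\label{les}
\cdots\to H^{j-1}(D_1)\to H^j(D)\to H^j(D_0)\to H^j(D_1)\to\cdots .
\end{equation}
The unreduced homology $Kh$ has the same sequence.

The minus complex \cite[Section 3.1]{Dow} is a finitely generated graded free complex over $\Q[X]$, where $X$ acts at the basepoint. Up to homotopy it is a sum of copies of $\Q[X]$ and of $\Q[X]\xrightarrow{X^i}\Q[X]$ with $i\ge1$. Setting $X=0$ gives the reduced complex and setting $X^2=0$ gives the unreduced one. Together with the Euler characteristic, this shows that for every pointed link $L$,
\begin{equation}\label{red}
\det(L)\le\kh(L)\le\dim Kh(L)\le2\kh(L).
\end{equation}

We will also use the following consequence of the link splitting spectral sequence.

\begin{thm}[{\cite{BS}}]\label{split}
If the components of $L$ are partitioned into sublinks $L_1,\dots,L_r$, then $\dim Kh(L)\ge\prod_i\dim Kh(L_i)$.
\end{thm}

\subsection{Totally twisted Khovanov homology}
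This construction is due to Roberts \cite{Rob}, in the form given by Jaeger \cite{Jae}. Give the edges $e$ of a pointed diagram weights $w_e$ which are algebraically independent over $\F_2$. On the reduced Khovanov complex over the field $\F_2(\{w_e\})$, replace the differential $d$ by
\[ d+\sum_ew_eX_e, \]
where $X_e$ is the action of a dot on $e$. Let $\tw$ denote the dimension of the resulting homology.

\begin{lem}[{\cite{Rob,Jae}}]\label{tw}
The number $\tw(L)$ is an invariant of the pointed link $L$, with the following properties.
\begin{enumerate}
\item If $L_0$ and $L_1$ are the resolutions of a crossing, then $\tw(L)\le\tw(L_0)+\tw(L_1)$.
\item If $L$ has a split unknotted component not containing the basepoint, then $\tw(L)=0$.
\item If $K$ is a knot, then $\tw(K)=\dim\Khr(K;\F_2)\ge\kh(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
We recall the argument. Let $a$ and $b$ be opposite edges at a crossing, and let $h$ be the reversed saddle map there. Then $dh+hd=X_a+X_b$ and $h^2=h(X_a+X_b)=0$, and $h$ commutes with every $X_e$. Conjugation by $1+w_ah$ therefore moves the weight $w_a$ from $a$ to $b$. So the complex depends only on the total weight on each component. In particular, the weights can be moved away from any Reidemeister move, and invariance follows from the locality of the usual homotopy equivalences \cite{BN}.

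For (1), the complex of $L$ is an extension of those of $L_0$ and $L_1$, and in each of these the component weights are still algebraically independent. For (2), the split circle contributes the acyclic tensor factor $\F_2(\{w_e\})[X]/(X^2)$, with differential a nonzero multiple of $X$. For (3), move all weights to the basepoint, where the dot acts by zero.
\end{proof}

\subsection{A surgery triangle}
For a knot $K$ in a closed three-manifold $Y$, let $\hfk(Y,K)$ be the homology of a doubly pointed Heegaard diagram with both basepoints blocked. The knot need not be null-homologous.

\begin{lem}\label{triangle}
Let $K$ and $c$ be disjoint knots in $S^3$, and let $n\in\Z$ and $m\ge1$. There is an exact triangle
\[ \cdots\to\hfk(S^3_n(c),K)\to\hfk(S^3_{n+m}(c),K)\to\hfk(S^3,K)^{\oplus m}\to\cdots . \]
\end{lem}

\begin{proof}
Without $K$, this is the hat version of the triangle of Ozsv\'ath and Szab\'o \cite[Theorem 3.1]{OS08}. The knot is added in the usual way (compare \cite[Section 8]{OS04}).

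Choose a Heegaard splitting of $S^3$ with $K$ in one-bridge position and with $c$ the core of a handle of the $\beta$-handlebody. Arrange that this handle is disjoint from the arc of $K$ in that handlebody and from its shadow on the Heegaard surface. Let $\gamma$ and $\delta$ be obtained from $\beta$ by replacing the meridian of $c$ with the framings $n$ and $n+m$. The shadow joins the basepoints $w$ and $z$ of $K$ and misses $\beta$, $\gamma$, and $\delta$.

Define all differentials, maps, and homotopies as in \cite{OS08}, but count only polygons with $n_w=n_z=0$. The associativity relations still hold, because multiplicities are nonnegative and additive. The remaining inputs to the proof are the model counts of polygons with no $\alpha$-side, and invariance under small translations of the curves. The model counts are unchanged, since such polygons have $n_z=n_w$. Invariance under translation holds for doubly pointed diagrams.

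This gives the triangle, with third term the knot Floer homology of $(S^3,K)$ with coefficients twisted by $\Q[\Z/m]$. Any two generators in a diagram for $S^3$ are joined by a unique domain with $n_w=0$. The twisting is therefore removed by rescaling the generators, and the third term is $\hfk(S^3,K)^{\oplus m}$.
\end{proof}

\subsection{Dowlin's spectral sequence}\label{dowlin}
We use the following facts from \cite[Sections 2, 5, and 7]{Dow}. Let $b$ be a braid word whose plat closure is the mirror of a knot $K$. Dowlin associates to $b$ a partially singular diagram and a complex, which we denote $\widehat C_2(b)$.
\begin{itemize}
\item The complex is a cube indexed by the letters of $b$, and is filtered by height. The $0$-resolution of a negative letter is its deletion.
\item The $E_1$ page is identified, vertex by vertex, with the pointed Khovanov complex of the mirror of the plat diagram. Thus $E_2=\Khr(K)$.
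\item The $E_\infty$ page is the knot Floer homology of the mirror of $K$, with its relative $\delta$-grading.
\item The differential $d_r$ raises the homological grading by $r$ and lowers the $\delta$-grading by $2$. It vanishes for even $r\ge2$.
\end{itemize}

\begin{lem}[{\cite[Section 7]{Dow}}]\label{t45}
If $K=T(4,5)$, then for every choice of $b$ the differential $d_5$ is nonzero on the generator of $\Khr(K)$ in homological degree $4$.
\end{lem}

\begin{proof}
In decreasing order of $\delta$, the three diagonals of $\Khr(T(4,5))$ have generators in homological degrees $\{0,2,3,5\}$, $\{4,7\}$, and $\{6,8,9\}$. The corresponding ranks of $E_\infty$ are $4$, $1$, and $2$. So there is exactly one nonzero differential, and it goes from the second diagonal to the third. Its length is odd and at least $3$, so it goes from degree $4$ to degree $9$.
\end{proof}

\section{Twists on three strands}

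\subsection{The upper bound for Khovanov homology}

\begin{lem}\label{torus}
For $k\ge0$, the closures of $\Delta_3^{2k}$, $\Delta_3^{2k}\sigma_1\sigma_2$, and $\Delta_3^{2k}(\sigma_1\sigma_2)^2$ have $\tw$ at most $4k$, $4k+1$, and $4k+3$, respectively. The same bounds hold for their mirrors.
\end{lem}

\begin{proof}
Pass from $\Delta_3^{2j}$ to $\Delta_3^{2j+2}$ by adding the six letters of $(\sigma_1\sigma_2)^3$ one at a time. By Lemma \ref{tw}(1), adding $\sigma_i$ to $\Delta_3^{2j}u$ increases $\tw$ by at most $\tw(\cl(\Delta_3^{2j}ue_i))$. This equals $\tw(\cl(ue_i))$ by \eqref{slide}.

We have isotopies $\sigma_ie_i\simeq e_i\simeq e_i\sigma_i$, $\sigma_1\sigma_2e_1\simeq e_2e_1$, and $\sigma_2\sigma_1e_2\simeq e_1e_2$. Using them, the six tangles $ue_i$ become, in order,
\[ e_1,\quad \sigma_1e_2,\quad e_2e_1,\quad e_1e_2,\quad \sigma_1e_2e_1,\quad e_2 . \]
The first and last close up to two-component unlinks, and the other four close up to unknots. So the six increments are at most $0,1,1,1,1,0$. The process starts from the three-component unlink, which has $\tw=0$. The argument for the mirrors is identical.
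\end{proof}

\begin{lem}\label{upper}
In the setting of Theorem \ref{three}, $\tw(K_k)\le\det(K_0)+4m(T)|k|$.
\end{lem}

\begin{proof}
Place the basepoint on one of the closing arcs, and write $T_s$ for the result of a state $s$. Repeated use of Lemma \ref{tw}(1) gives
\[ \tw(K_k)\le\sum_s\tw\bigl(\cl(T_s\Delta_3^{2k})\bigr). \]
If $T_s$ contains a closed circle, its term is zero. If $T_s$ is the trivial braid, its term is at most $4|k|$ by Lemma \ref{torus}. In every other case $T_s$ absorbs the full twists, so the link is the unlink $\cl(T_s)$. The term is then $1$ if $\cl(T_s)$ is connected, and $0$ otherwise. By Lemma \ref{det}, there are $\det(K_0)$ states with connected closure.
\end{proof}

\subsection{The lower bound for knot Floer homology}
The next lemma holds for every twist family. It is an analogue of the convexity of Heegaard Floer rank under Dehn filling, which is visible in the immersed curves of \cite{HRW}.

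\begin{lem}\label{convex}
Let $c$ be an unknot disjoint from a knot $K$, and let $K_k$ be obtained by $k$ full twists along a disc bounded by $c$. There is a constant $C$ such that for all $k$,
\[ 2\hf(K_k)\le\hf(K_{k-1})+\hf(K_{k+1}) \qquad\text{and}\qquad |\hf(K_{k+1})-\hf(K_k)|\le C. \]
\end{lem}

\begin{proof}
Surgery on $c$ with coefficient $\mp1$ turns $(S^3,K_k)$ into $(S^3,K_{k\pm1})$. Apply Lemma \ref{triangle} to $K_k$ with $n=-1$. The case $m=2$ gives the first inequality. The case $m=1$ gives the second, with $C=\dim\hfk(S^3_0(c),K_k)$. This number does not depend on $k$, since twisting along the disc preserves the zero framing of $c$.
\end{proof}

\subsection{Equality}

\begin{proof}[Proof of Theorem \ref{three}]
Put $N(k)=\det(K_0)+4m(T)|k|$. The Euler characteristic of knot Floer homology, inequality \eqref{ineq}, and Lemmas \ref{tw}(3) and \ref{upper} give
\[ \det(K_k)\le\hf(K_k)\le\kh(K_k)\le\tw(K_k)\le N(k). \]
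For $k\in\{-1,0,1\}$ the two ends agree, by Lemma \ref{det}. Hence $\hf(K_0)=N(0)$ and
\[ \hf(K_{\pm1})-\hf(K_0)=4m(T). \]
By Lemma \ref{convex}, every further step away from $k=0$ increases $\hf$ by at least $4m(T)$. So $\hf(K_k)\ge N(k)$ for all $k$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threebraid}]
By Murasugi's classification \cite{Mur}, in the form stated in \cite{Bal}, every $3$-braid is conjugate to $T\Delta_3^{2k}$, where $T$ is one of the following:
\begin{itemize}
\item a word in $\sigma_1$ and $\sigma_2^{-1}$;
\item a power of $\sigma_2$;
\item $\sigma_1^{-j}\sigma_2^{-1}$ with $j\in\{1,2,3\}$.
\end{itemize}
Knots of the first kind are covered by Theorem \ref{three}, and there are no knots of the second kind. Knots of the third kind have $j=1$ or $3$, and are torus knots $T(3,q)$.

After mirroring, assume $q>0$. The Alexander polynomial of $T(3,q)$ is $(1-t)\sum_{s\in S}t^s$, where $S$ is the semigroup generated by $3$ and $q$. Apart from its infinite final interval, $S$ has $2k$ maximal intervals of consecutive integers if $q=3k+1$, and $2k+1$ if $q=3k+2$. So the polynomial has $4k+1$ or $4k+3$ nonzero terms, respectively. These lower bounds for $\hf$ match the upper bounds for $\kh$ from Lemma \ref{torus}.
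\end{proof}

\begin{ex}
The pretzel knot $P(-2,3,7)$ is the closure of $\sigma_1\sigma_2^{-1}\Delta_3^4$. Here $K_0$ is the unknot and $m(T)=1$. Both ranks are $1+4\cdot2=9$, although the determinant is $1$.
\end{ex}

\section{Twist positive knots}

We will delete letters from $\Delta_n^2\beta$ until its closure is $T(4,5)$, keeping the map on $H^4$ surjective at each step. By \eqref{les}, deleting a letter $\sigma_i$ is surjective on $H^4$ whenever the diagram with $e_i$ in its place has $H^4=0$.

\subsection{A vanishing range}
Two positive words for the same braid are related by braid relations. These preserve the groups $H^j$, as do cyclic permutations of a word. We use this freely to move a full twist past letters which commute with it.

\begin{lem}\label{vanish}
Let $i<m\le n$, let $\Delta_m^2$ be the full twist on the first $m$ of $n$ strands, and let $y$ be a positive word on $n$ strands. For any basepoint:
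\begin{enumerate}
\item $H^j(\cl(\Delta_m^2e_iy))=0$ and $H^j(\cl(e_i\Delta_m^2y))=0$ for $j<2m-2$.
\item If $\Delta_m^2=u\sigma_i$ with $u$ positive, then $H^j(\cl(ue_iy))=0$ for $j<2m-3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be either diagram in (1), with any orientation. Pull the arc of $e_i$ adjacent to $\Delta_m^2$ through the full twist, as in \eqref{slide}, and call the result $D'$. This removes the crossings of $\Delta_m^2$ which involve the two strands joined by that arc. The other crossings keep their signs.

The two strands are oppositely oriented, and any two strands of $\Delta_m^2$ cross twice. So among the removed crossings there are two negative ones between the two strands, and two more for each of the other $m-2$ strands. Thus $n_-(D)-n_-(D')=2m-2$, and
\[ H^j(D)\cong H^{j-(2m-2)}(D'). \]
This proves (1). The diagram in (2) is obtained from $\cl(\Delta_m^2e_iy)$ by removing one negative kink, which lowers $j$ by one.
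\end{proof}

\subsection{Reduction to $T(4,5)$}
Put $J_m=\sigma_{m-1}\cdots\sigma_1\sigma_1\cdots\sigma_{m-1}$. From now on we spell the full twist using
\[ \Delta_m^2=\Delta_{m-1}^2J_m=\Delta_{m-1}^2\,\sigma_{m-1}J_{m-1}\sigma_{m-1}. \]

\begin{lem}\label{reduce}
Let $n\ge4$, and let $W=\Delta_n^2\beta$, where $\beta$ is a positive word and $\cl(W)$ is a knot. There is a subword $W'$ of $W$ whose closure is $T(4,5)$, such that the projection
\[ H^4(\cl(W))\to H^4(\cl(W')) \]
is surjective.
\end{lem}

\begin{proof}
Since the closure is a knot, every generator occurs in $\beta$. Let $v$ be a subword of $\beta$ consisting of one copy each of $\sigma_1$, $\sigma_2$, and $\sigma_3$. For $4\le m\le n$ put
\[ W_m=\Delta_m^2\,\sigma_m\sigma_{m+1}\cdots\sigma_{n-1}\,v, \]
so that $W_n=\Delta_n^2v$.

First delete the other letters of $\beta$, one at a time. The central braid $\Delta_n^2$ can be moved next to each of them. Since $2n-2>4$, Lemma \ref{vanish}(1) shows that each deletion is surjective on $H^4$. This reaches $W_n$.

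Now let $m\ge5$. In $W_m$, delete the last letter $\sigma_{m-1}$ of $\Delta_m^2$. This is surjective on $H^4$ by Lemma \ref{vanish}(2), since $2m-3>4$. Up to cyclic permutation, the word is now
\[ \sigma_{m-1}\,J_{m-1}\,\sigma_m\cdots\sigma_{n-1}\,v\,\Delta_{m-1}^2 . \]
The braid $\Delta_{m-1}^2$ commutes with $v$, with $\sigma_m,\dots,\sigma_{n-1}$, and with every letter of $J_{m-1}$. So it can be moved next to any letter of $J_{m-1}$. Since $2(m-1)-2>4$, Lemma \ref{vanish}(1) lets us delete these letters one at a time. What remains is $W_{m-1}$.

Take $W'=W_4$. Its closure destabilizes to that of the $4$-braid $\Delta_4^2v$. The braid $v$ is conjugate to $\sigma_1\sigma_2\sigma_3$, so this closure is $T(4,5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Write $K=\cl(W)$ and take $W'$ as in Lemma \ref{reduce}. Let $\overline W$ be obtained from $W$ by replacing each $\sigma_i$ with $\sigma_i^{-1}$, and regard it as a word on $2n$ strands. Choose a $2n$-braid $\gamma$ which carries the standard system of $n$ caps to the nested one. The plat closure of $b=\gamma\overline W\gamma^{-1}$ is the mirror of $K$. Define $b'$ from $W'$ in the same way.

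The word $b'$ is obtained from $b$ by taking the $0$-resolution of some negative letters. The corresponding face of $\widehat C_2(b)$ is a quotient complex. It is the complex $\widehat C_2(b')$, since the bivalent vertices left by a smoothing only identify adjacent edge variables. We obtain a filtered chain map
\[ \pi:\widehat C_2(b)\to\widehat C_2(b'), \]
and hence a morphism of spectral sequences.

By Section \ref{dowlin}, the map induced by $\pi$ on $E_1$ is the projection of the Khovanov complex onto the same face. The mirror of the plat diagram is related to $\cl(W)$ by Reidemeister moves away from $W$. The homotopy equivalences for these moves are local \cite{BN}, so they commute with the projection. The diagrams $\cl(W)$ and $\cl(W')$ have no negative crossings, so Lemma \ref{reduce} says that
\[ \pi_*:\Khr(K)\to\Khr(T(4,5)) \]
is surjective in homological degree $4$.

Choose a class $x$ which maps to the generator in that degree. If the spectral sequence of $b$ collapsed at $E_2$, then $x$ would be a cycle on every page, and so would $\pi_*x$. This contradicts Lemma \ref{t45}. Hence some differential is nonzero, and it lowers the rank by at least two.
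\end{proof}

\section{Growth in twist families}

In this section write $r(L)=\dim Kh(L)$ and $d=\lfloor w/2\rfloor$. By \eqref{red}, $r$ and $\kh$ have the same order of growth. Implied constants may depend on the tangles involved, but not on $k$.

\begin{lem}\label{poly}
For every $(w,w)$-tangle $T$, we have $r(\cl(T\Delta_w^{2k}))=O(k^d)$. If $T$ has the form $T_1e_iT_2$, then $r(\cl(T\Delta_w^{2k}))=O(k^{d-1})$.
\end{lem}

\begin{proof}
We induct on $w$. For $w\le1$ the link does not depend on $k$. Let $w\ge2$.

If $T=T_1e_iT_2$, then \eqref{slide} and a cyclic permutation give
\[ \cl(T\Delta_w^{2k})\simeq\cl(T'\Delta_{w-2}^{2k}) \]
for a fixed $(w-2,w-2)$-tangle $T'$. The second claim follows from the inductive hypothesis.

For the first claim, resolve all crossings of $T$. By the skein sequence and the second claim, it suffices to treat the case where $T$ is the trivial braid, since a closed circle only doubles the rank. Pass from $\Delta_w^{2j}$ to $\Delta_w^{2j+2}$ one letter at a time. Each step changes $r$ by at most $r(\cl(ue_i\Delta_w^{2j}))$, where $u$ is one of finitely many prefixes of $\Delta_w^2$. This is $O(j^{d-1})$, and summing over $j<k$ completes the induction.
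\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Cutting along the disc gives $K_k=\cl(T\Delta_w^{2k})$. Since $K$ is a knot and all intersections have the same sign, $T$ consists of $w$ arcs running from bottom to top.

\emph{Khovanov homology.} Lemma \ref{poly} gives the upper bound. For the lower bound, choose a braid $b$ such that $Tb$ has trivial permutation, and put $L_k=\cl(Tb\,\Delta_w^{2k})$. Deleting the letters of $b$ one at a time and using the second claim of Lemma \ref{poly}, we get
\begin{equation}\label{compare}
|r(L_k)-r(K_k)|=O(k^{d-1}).
\end{equation}

The link $L_k$ has $w$ components. Divide them into $d$ pairs, with one component left over if $w$ is odd. Each pair forms a link $\cl(S\sigma_1^{2k})$, where $S$ is a fixed tangle consisting of two arcs from bottom to top. In the bracket of Lemma \ref{det} we have $e_1^2=0$, so
\[ \sigma_1^{2k}=A^{2k}(1+2kA^{-2}e_1). \]
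The closure of $Se_1$ is a knot, so its determinant is at least $1$. With \eqref{red}, this gives
\[ r(\cl(S\sigma_1^{2k}))\ge\det(\cl(S\sigma_1^{2k}))\ge2k-\det(\cl(S)). \]
Theorem \ref{split} now shows that $r(L_k)\ge(2k)^d-O(k^{d-1})$. By \eqref{compare}, the same bound holds for $r(K_k)$.

\emph{Knot Floer homology.} Lemma \ref{convex} gives the upper bound. For the lower bound we count nonzero coefficients of the Alexander polynomial. Write the two-variable Alexander polynomial of $K\cup c$ as $\sum_jp_j(x)y^j$, where $y$ corresponds to $c$. The Torres formula \cite{Tor} gives, up to units,
\[ \sum_jp_j(1)y^j\doteq1+y+\dots+y^{w-1}. \]
Applied to $K_k\cup c$, which has the same exterior, it gives for a suitable orientation of $c$
\[ \Delta_{K_k}(t)\doteq\frac{1-t}{1-t^w}\sum_jp_j(t)\,t^{jwk}. \]

Let $j_0$ be the least index with $p_{j_0}(1)\ne0$, and put $P=\sum_{j\le j_0}p_j$. Then $P(1)=\pm1$. Expand the last formula in increasing powers of $t$. There is a constant $C$ such that, for exponents between $j_0wk+C$ and $(j_0+1)wk-C$, the coefficients repeat with period $w$. One period is given by $(1-t)P(t)$ modulo $1-t^w$.

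This residue is nonzero. Otherwise $1+t+\dots+t^{w-1}$ would divide $P$, and $w$ would divide $P(1)$. Hence $\Delta_{K_k}$ has at least $k-O(1)$ nonzero coefficients, and $\hf(K_k)\ge k-O(1)$.
\end{proof}

\end{document}
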